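\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newenvironment{proof}[1][]{\noindent{\bf Proof #1 : }}{\hfill{\small $\Box$}\medskip}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\so}{\mathsf{s}}
\newcommand{\ra}{\mathsf{r}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
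\newcommand{\ind}{\operatorname{ind}}
\newcommand{\supp}{\operatorname{supp}}

\title{A converse to the index theorem for Dirac operators on manifolds with corners and Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}
The Dirac operator of a spin manifold with corners can be Fredholm only if its boundary index vanishes. We show that, when all faces have dimension at least three, this condition is also sufficient: there is then a metric with cylindrical ends whose Dirac operator is Fredholm, with no perturbation and with any prescribed index. The result comes from a theorem on spin Lie groupoids whose orbits have dimension at least three. For these, the analytic index is the only obstruction to a metric with invertible Dirac operator, and the homotopy groups of the space of such metrics are the $K$-groups of the groupoid $C^*$-algebra. This applies to foliations and to Lie manifolds, and requires neither amenability nor any case of the Baum--Connes conjecture. The main step is to obtain every smoothing perturbation of the Dirac operator of a groupoid as a norm resolvent limit of Dirac operators of metrics.

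\tableofcontents

\section{Introduction}

Since the work of Lichnerowicz and Hitchin \cite{Hit}, the index of the Dirac operator has served as an obstruction: if it does not vanish, no metric makes the operator invertible. Lie groupoids carry this principle over to singular spaces. A groupoid $G$ with spin Lie algebroid has Dirac operators, and their common index lies in the $K$-theory of $C^*_r(G)$. For a foliation it obstructs a leafwise spectral gap. For a manifold with corners, its restriction to the boundary obstructs the Fredholm property. This paper proves that there is no further obstruction.

\medskip
\noindent{\bf The case of manifolds with corners}
\medskip

Carrillo Rouse, Lescure and Monthubert \cite{CLM} expressed the index of a fully elliptic operator on a manifold with boundary as an integral over a singular normal bundle, and proposed to extend their method to corners. On a manifold with corners $X$ an existence problem precedes any such formula, since an elliptic $b$-operator need not be homotopic to a Fredholm one. The obstruction is the {\it boundary index}, an element of the $K$-theory of
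$$\cK_b(\partial X)=\cK_b(X)/\cK ,$$
the quotient of the $b$-compact operators by the compact ones. Nazaikinskii, Savin and Sternin \cite{NSS} showed that its vanishing characterizes the operators which are stably homotopic to fully elliptic ones. Carrillo Rouse and Lescure \cite{CL} proved this with groupoids and computed the obstruction group in low codimension. For Dirac operators, Bunke \cite{Bun} studied the obstructions to making all the face operators invertible by smoothing perturbations.

The Fredholm operators obtained in these works are non local. We ask whether the Dirac operator itself is Fredholm for a suitable metric.

We treat two cases together. In the {\it real case} the operator is the $Cl_n$-linear spin Dirac operator, a {\it geometry} is a metric, and $K_*$ is real $K$-theory. In the {\it complex case} the operator is twisted by a fixed Hermitian bundle $V$, a geometry is a metric together with a unitary connection on $V$, and $K_*$ is complex $K$-theory. A geometry is {\it of product type} if near each face it is the product of a geometry on that face with flat cylinders, as in the work of Atiyah, Patodi and Singer \cite{APS}.

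\begin{theorem}\label{cornersintro}
Let $X$ be a compact connected spin $n$-manifold with embedded corners and non empty boundary, all of whose faces have dimension at least three. The following are equivalent:
\begin{enumerate}
\item The boundary index of the Dirac operator vanishes in $K_n(\cK_b(\partial X))$.
\item Some geometry on ${}^bTX$ has a Fredholm Dirac operator.
\item For every $m\in K_n(\cK)$, some geometry of product type has a Fredholm Dirac operator of index $m$.
\end{enumerate}
\end{theorem}

\noindent{\bf The case of Lie groupoids}
\medskip

Call $G\rightrightarrows X$ {\it admissible} if it is a Hausdorff Lie groupoid over a compact manifold, possibly with corners, such that the source fibers are connected and without boundary, the Lie algebroid is spin, and all orbits have dimension at least three. Let $n$ be the rank of the algebroid.

\begin{theorem}\label{mainintro}
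Let $G$ be admissible and let $\sQ$ be any quotient of $C^*_r(G)$. Let $\sM(\sQ)$ be the space of geometries whose Dirac operator is invertible in $\sQ$.
\begin{enumerate}
\item $\sM(\sQ)$ is non empty if and only if the analytic index of the Dirac operator vanishes in $K_n(\sQ)$.
\item In that case, for every base point and every $k\geq 0$, the index difference is a bijection
$$\pi_k(\sM(\sQ))\longrightarrow K_{n+k+1}(\sQ).$$
\end{enumerate}
\end{theorem}

For an admissible groupoid integrating a Lie manifold $X$, one takes for $\sQ$ the image of $C^*_r(G)$ in the Calkin algebra of $L^2(X)$. Then $\sM(\sQ)$ is the space of geometries with Fredholm Dirac operator. For a holonomy groupoid one takes $\sQ=C^*_r(G)$ and obtains:

\begin{corollary}
Consider a foliation of a closed manifold with spin leafwise tangent bundle of rank at least three and with Hausdorff holonomy groupoid. Its longitudinal Dirac index vanishes if and only if, for some leafwise metric, the Dirac operators of the holonomy covers of the leaves have a common spectral gap at zero.
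\end{corollary}

The vanishing of these indices under positive scalar curvature is well known, see for instance \cite{TWY,PZ}. The converse results we know of concern compact manifolds, possibly with boundary, and rest on surgery. Ammann, Dahl and Humbert \cite{ADH} proved that a closed connected spin manifold with zero index has a metric with invertible Dirac operator. Dahl and Gro\ss e \cite{DG} extended the surgery theorem to manifolds with boundary. On closed manifolds the index difference goes back to Hitchin \cite{Hit}, and it is non trivial in many degrees already on metrics of positive scalar curvature \cite{BERW}. Ammann and Dahl \cite{AD} proved connectedness in dimensions two and four; see also \cite{Loc}.

Our proof uses no surgery. It consists of local modifications of the metric, which make sense in the presence of isotropy, of holonomy and of continuous spectrum. They lead to the following statement, in which $D_\bg$ is the Dirac operator of the geometry $\bg$.

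\begin{theorem}\label{approxintro}
Let $G$ be admissible, $O\subset X$ a saturated open set and $\bg$ a geometry. Let $B$ be an odd, selfadjoint, $Cl_n$-linear operator which is a norm limit of smoothing operators with compact support in $G_O$. There are geometries $\bg_j$, each equal to $\bg$ outside a compact subset of $O$, and identifications of their spinor bundles with that of $\bg$, such that
$$\big\|(D_{\bg_j}-i)^{-1}-(D_\bg+B-i)^{-1}\big\|\longrightarrow 0 .$$
\end{theorem}

The proof occupies Section \ref{nonlocal} and has four steps.
\begin{itemize}
\item Rapid twisting of the metric adds an arbitrary $3$-form to the Dirac operator. The twist is in the spirit of Nash's, and its second order effect on the spectrum of a flat $3$-torus was computed by Downes, Levitin and Vassiliev \cite{DLV}.
\item Shrinking the metric along a fine array of tubes of codimension two adds a non local operator. For diffusion equations, non local limits of fibered media are classical \cite{BB}, and Camar-Eddine and Seppecher \cite{CS} built all Dirichlet forms from one such interaction; we follow their general plan. For planar Dirac operators, arrays of small massive inclusions were studied in \cite{BCS,KL}. Here the role of the mass is played by a differential operator.
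\item Thin layers show that the operator so obtained can be added to the Dirac operator of {\it any} metric, and with either sign.
\item Conjugation by bisections spreads this operator over the whole groupoid.
\end{itemize}
Theorem \ref{mainintro} is deduced in Section \ref{Ksection} and Theorem \ref{cornersintro} in Section \ref{cornersection}. The $K$-theoretic input is a variant of the existence theorem for spectral sections \cite{MP,LP}, proved in the appendix.

\medskip
\noindent{\bf Further developments:} We leave open the case of orbits of dimension at most two, and hence manifolds with vertices, edges or two dimensional faces. Some restriction is necessary. Every metric on $S^2$ has an invertible Dirac operator, so the second part of Theorem \ref{mainintro} fails for the pair groupoid of $S^2$. Also, our metrics have no curvature bounds, and we obtain no existence result for positive scalar curvature.

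\section{Groupoids and Dirac operators}

\subsection{Preliminaries}

Throughout, $G\rightrightarrows X$ is admissible, with source $\so$, range $\ra$ and Lie algebroid $A$. Sections of $A$ are identified with right invariant vector fields on the fibers $G_z=\so^{-1}(z)$. For a function $f$ on $X$, $df$ is its differential along $A$. Connections are $A$-connections. In the real case $V$ is the trivial real line. Geometries form a convex set, which we give the $C^\infty$ topology.

Fix a geometry $\bg$. Let $S$ be its graded $Cl_n$-linear spinor bundle, tensored with $V$, and let
$$H^0=\bigoplus_{z\in X}L^2(G_z,\ra^*S),$$
defined with half-densities. The fibers have uniformly bounded geometry, which gives Sobolev spaces $H^k$ with norms $\|\cdot\|_k$. We write $\|\cdot\|$ for $\|\cdot\|_0$. Let $\sA$ be the norm closure, on $H^0$, of the smooth compactly supported $Cl_n$-linear kernels on $G$. This graded $C^*$-algebra is Morita equivalent to $C^*_r(G)\hat\otimes Cl_n$, and we use the same letter for an ideal or quotient of $C^*_r(G)$ and for the corresponding one of $\sA$. Let $\sB$ be the space of odd selfadjoint multipliers of $\sA$. We complexify whenever resolvents are used.

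We need the following facts from \cite{Vas}. A symmetric elliptic invariant operator $P$ of order one is selfadjoint on $H^1$. Moreover $f(P)\in\sA$ for $f\in C_0(\RR)$, and $P(1+P^2)^{-1/2}$ is, modulo $\sA$, a pseudodifferential operator of order zero with the normalized principal symbol.

Let $\sQ$ be a quotient of $C^*_r(G)$ and $\sJ\subset\sQ$ an ideal. Let $R=P+B$, with $P$ odd and $B\in\sB$. We say that $R$ is {\it invertible in $\sQ/\sJ$} if, for some $\delta>0$, the image of $f(R)$ in $\sQ$ lies in $\sJ$ for all $f\in C_0(-\delta,\delta)$. It then has an index
$$\ind_\sJ(R)\in K_n(\sJ).$$
This condition is open, and the index is locally constant, for the norm resolvent topology. We write $\ind_\sJ(\bg)$ for $\ind_\sJ(D_\bg)$. The analytic index is $\ind_\sQ(\bg)$. It does not depend on $\bg$.

\subsection{Dirac operators with torsion}

Fix also a saturated open set $O$. A {\it trivialization} is a local section of the spin structure together with a unitary frame of $V$. It gives an orthonormal frame $(e_a)$ of $A$ and constant Clifford matrices $\gamma_a$, with $\gamma_a^2=-1$ and $\gamma_a^*=-\gamma_a$. For a section $\xi$ of $A$, let $L_\xi$ be the Lie derivative of half-densities, acting componentwise. It is skew-symmetric.

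\begin{definition}
We denote by $\sD$ the set of operators which coincide with $D_\bg$ outside a compact subset of $O$ and which in trivializations have the form
\begin{equation}\label{localform}
P=\sum_a\gamma_a(L_{\xi_a}+\omega_a)+H,\qquad \xi_a=Ee_a .
\end{equation}
Here the $\omega_a$ are skew endomorphisms of $V$, $H$ is a real $3$-form acting by Clifford multiplication, and $E$ is an automorphism of $A$ joined to the identity by a homotopy with compact support in $O$. We call $(\xi_a)$ the frame of $P$.
\end{definition}

A change of trivialization preserves the form (\ref{localform}), because the new real Clifford terms are symmetric and of degree one or three, hence of degree three.

Give $A$ the metric for which $(\xi_a)$ is orthonormal and transport the spin structure by $E$. By the Koszul formula, the Dirac operator of this metric is (\ref{localform}) with
\begin{equation}\label{Koszul}
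H=\frac18\sum_{a,b,d\ \mathrm{distinct}}C_{abd}\,\gamma_a\gamma_b\gamma_d,
\qquad [\xi_a,\xi_b]=\sum_d C_{abd}\,\xi_d .
\end{equation}
We call these elements of $\sD$ {\it geometric}. The identifications in Theorem \ref{approxintro} are the ones given by such $E$.

\subsection{A convergence criterion}

Limits and closures of unbounded operators refer to the norm resolvent topology. Adding a fixed bounded selfadjoint operator is continuous for this topology. The symbol $o(1)$ denotes a quantity tending to zero uniformly in the vectors involved.

\begin{lemma}\label{criterion}
Let $R=P+B$ and $R_j=P_j+B_j$, with $P,P_j\in\sD$ and $B,B_j\in\sB$. Put $|w|_j=\|w\|+\|R_jw\|$. Then $R_j\to R$ provided that, for $v,w\in H^1$ and $u\in H^3$,
\begin{itemize}
\item[(a)] $|\langle w,Pv\rangle|\leq |w|_j\big(C\|v\|+o(1)\|v\|_1\big)$,
\item[(b)] $|\langle R_jw,u\rangle-\langle w,Ru\rangle|\leq o(1)\,|w|_j\|u\|_3$.
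\end{itemize}
Moreover, (a) alone implies that for every $\Lambda\geq1$
\begin{equation}\label{weak}
|\langle w,f\rangle|\leq |w|_j\big((C/\Lambda+o(1))\|f\|+C\Lambda\|f\|_{-1}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi$ be the spectral projection of $P$ on $[-\Lambda,\Lambda]$. Taking $v=P^{-1}(1-\Pi)w$ in (a) gives
\begin{equation}\label{high}
\|(1-\Pi)w\|\leq (C/\Lambda+o(1))\,|w|_j ,
\end{equation}
and (\ref{weak}) follows. Put $\Delta_j=(R_j-i)^{-1}-(R-i)^{-1}$. Condition (b), with $w$ in the range of $(R_j+i)^{-1}$, says that $\|\Delta_j(R-i)u\|\leq o(1)\|u\|_3$. For $u=\Pi(R-i)^{-1}f$ we have $(R-i)u=\Pi f+[B,\Pi](R-i)^{-1}f$. Hence
$$\limsup_j\|\Delta_j\|\leq\limsup_j\|\Delta_j(1-\Pi)\|+2\|[B,\Pi](R-i)^{-1}\| .$$
Let $\Lambda\to\infty$. The first term tends to zero by (\ref{high}), after taking adjoints. So does the second, since $(R-i)^{-1}$ and $B(R-i)^{-1}$ lie in $\sA$, and $(1-\Pi)k\to0$ for $k\in\sA$.
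\end{proof}

By (\ref{weak}), a term which is bounded in $H^0$ and tends to zero in $H^{-1}$ can be neglected when checking (b). In particular:

\begin{corollary}\label{easy}
Suppose that $\|w\|_1\leq C|w|_j$, that $R_j-R$ is uniformly bounded from $H^1$ to $H^0$, and that it tends to zero in norm from $H^3$ to $H^{-1}$. Then $R_j\to R$.
\end{corollary}

\section{Non local limits of Dirac operators}\label{nonlocal}

\subsection{Torsion from twisted metrics}

\begin{proposition}\label{torsion}
The geometric operators are dense in $\sD$.
\end{proposition}

\begin{proof}
We must approximate $D+H$, where $D$ is geometric with automorphism $E$, and $H$ is a $3$-form with compact support in $O$. The connection on $V$ stays fixed.

{\it Step 1.} Call $H$ {\it elementary} if $H=\theta\,E^*df\wedge v\wedge v'$, where $\theta$ is supported inside a compact contractible coordinate neighborhood in $O$ on which $E^*df$, $v$, $v'$ are independent. Choose there a trivialization in which $e_1,e_2,e_3$ span these three sections and $E^*df=\mu e_1$. Thus $\xi_1f=\mu\neq0$ and $\xi_af=0$ for $a>1$. Write $H=\frac12\mu\theta_1\theta_2\gamma_1\gamma_2\gamma_3$ with compactly supported $\theta_1,\theta_2$. Replace $(\xi_2,\xi_3)$ by $(\xi_2,\xi_3)M$, where
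$$M=\exp(\lambda^{-1/2}N),\qquad
N=\begin{pmatrix}\theta_1\cos\lambda f&\theta_2\sin\lambda f\\ \theta_2\sin\lambda f&-\theta_1\cos\lambda f\end{pmatrix},$$
and let $D_\lambda$ be the resulting geometric operator.

Only $\xi_1$ differentiates the phase. So the operators $L_{\xi_a}$ change by $O(\lambda^{-1/2})$ from $H^1$ to $H^0$. Up to $O(\lambda^{-1/2})$, the only change in the structure functions is that $C_{1ab}=-C_{a1b}$, for $a,b\in\{2,3\}$, increases by the $(b,a)$ entry of
$$M^{-1}\xi_1M=\lambda^{-1/2}\xi_1N-\tfrac12\lambda^{-1}[N,\xi_1N]+O(\lambda^{-1/2}).$$
The first term is symmetric and does not contribute to (\ref{Koszul}). The second is $\mu\theta_1\theta_2\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)+O(\lambda^{-1})$. Therefore $D_\lambda\to D+H$ in norm from $H^1$ to $H^0$.

The automorphisms $E_\lambda$ of $D_\lambda$ converge uniformly to $E$. Hence an elementary form for $E$ is a uniform limit of elementary forms for $E_\lambda$. By induction on the number of terms, $D+H$ is a limit of geometric operators for every finite sum $H$ of elementary forms.

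{\it Step 2.} Locally, take functions $f,f'$ with independent differentials, and a trivialization in which $E^*df=\mu e_1$ and $E^*df'$ lies in the span of $e_1,e_2$. Step 1 covers all monomials containing $\gamma_1$ or $\gamma_2$. Suppose that $D+H$ is a limit of geometric operators for all $H$ in a vector space $\mathcal V$ containing the elementary forms. We show that $\mathcal V$ can be enlarged by any $\theta\gamma_a\gamma_b\gamma_d$, with $a,b,d>2$ distinct and $\theta$ of small support. A partition of unity then finishes the proof.

Let $P\in D+\mathcal V$, $H_1=\theta_1\gamma_1\gamma_2\gamma_a$, $H_2=\theta_2\gamma_2\gamma_b\gamma_d$, and
$$W=H_1\cos\lambda f+H_2\sin\lambda f,\qquad \Xi=(\mu\gamma_1)^{-1}(H_2\cos\lambda f-H_1\sin\lambda f).$$
Then $R_\lambda=P+\lambda^{1/2}W$ lies in $D+\mathcal V$ and, as operators from $H^1$ to $H^0$,
$$R_\lambda(1+\lambda^{-1/2}\Xi)=P+W\Xi+O(\lambda^{-1/2}).$$
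Pairing this identity with $w$ gives condition (a) of Lemma \ref{criterion}. Next, $W\Xi$ is the sum of $B=\mu^{-1}\theta_1\theta_2\gamma_a\gamma_b\gamma_d$ and of fixed endomorphisms multiplied by $\cos2\lambda f$ or $\sin2\lambda f$. The latter terms tend to zero from $H^1$ to $H^{-1}$, so the same identity gives (b). Thus $R_\lambda\to P+B$.
\end{proof}

From now on it suffices to produce elements of the closure $\overline\sD$.

\subsection{Arrays of thin tubes}

Let $o\in O$. Choose sections $\eta_1,\eta_2,\eta_3$ of $A$ with independent anchors at $o$, and a small contractible transversal $Z$ to these anchors through $o$. Left multiplication by the arrows $\exp(\sum x_i\eta_i)(z)$, $z\in Z$, gives after rescaling a neighborhood $U\cong I^3\times Z$ of $o$, with $I=(-1,1)$, and a right equivariant diffeomorphism
$$\ra^{-1}(U)\cong I^3\times \ra^{-1}(Z).$$
We get a positively oriented frame $(Y_a)$ of $A$ over $U$, with $Y_i=\partial/\partial x_i$ for $i\leq3$, and with $Y_4,\dots,Y_n$ tangent to the second factor and independent of $x_1,x_2,x_3$. We assume that all these data extend to a neighborhood of $\overline U\subset O$. Write $x=(x_1,x_2)$, and write $y$ for all the remaining variables.

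Fix any trivialization over $\overline U$ and a function $c\geq0$ in $C^\infty_c(I\times Z)$. The operator
$$Q=\gamma_3L_{cY_3}$$
acts in the variable $y$ only and is essentially selfadjoint. With $L=L_{cY_3}$,
\begin{equation}\label{flow}
\cos tQ=\tfrac12(e^{tL}+e^{-tL}),\qquad \sin tQ=\tfrac12\gamma_3(e^{tL}-e^{-tL}).
\end{equation}
Let $\beta\in C_c^\infty(I^2)$. If odd continuous functions $\varphi_j$ tend to $\varphi$ boundedly and locally uniformly, then $\beta\varphi_j(Q)\to\beta\varphi(Q)$ in norm from $H^1$ to $H^0$. Together with (\ref{flow}), this shows that $\beta\varphi(Q)\in\sB$ for every odd bounded continuous $\varphi$.

Fix also $q\geq0$ in $C_c^\infty(0,1)$. For $\zeta\in\RR$, let $f_\pm(\rho,\zeta)$ be the solution of
\begin{equation}\label{ODE}
f_+'=q\zeta f_-,\qquad f_-'+\frac{f_-}{\rho}=q\zeta f_+
\end{equation}
with $f_-=0$ near $\rho=0$ and $f_+(1,\zeta)=1$. The function $f_+$ is positive and nondecreasing in $\rho$, and $(f_+^2-f_-^2)'=2f_-^2/\rho$. Hence $|f_-|\leq f_+\leq 1$. For $\rho\geq1$ we have
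$$f_+=1,\qquad f_-=\Phi(\zeta)/\rho ,$$
where $\Phi$ is odd, continuous and bounded by $1$.

\begin{proposition}\label{tubes}
Let $\beta\geq0$ in $C_c^\infty(I^2)$, and let $P\in\sD$ have frame $(Y_a)$ near $\supp\beta\times\supp c$. Then $P+\beta\Phi(Q)\in\overline\sD$.
\end{proposition}

\begin{proof}
For small $h>0$ let $p$ run over the points of $h\ZZ^2$ with $\beta(p)>0$, and put
$$r_p=\frac{h^2\beta(p)}{2\pi},\qquad a_h(x)=\sum_p\frac1{r_p}\,q\Big(\frac{|x-p|}{r_p}\Big),\qquad P_h=P+a_hQ .$$
This replaces $Y_3$ by $(1+a_hc)Y_3$, so $P_h\in\sD$. We check the conditions of Lemma \ref{criterion} as $h\to0$.

Choose $\kappa(y)\in[0,1]$, equal to $1$ near $\supp c$, with support so close to $\supp c$ that near $\supp\beta\times\supp\kappa$
$$P=D_x+D_y+\text{a bounded endomorphism},$$
where $D_x=\gamma_1\partial_1+\gamma_2\partial_2$ and $D_y=\sum_{a\geq3}\gamma_aL_{Y_a}$. Note that $\kappa$ commutes with $Q$ and $\kappa Q=Q$. Choose a smooth nonincreasing $\eta$, equal to $1$ on $[0,\frac14]$ and supported in $[0,\frac12)$.

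\medskip
{\it Step 1: no concentration in the tubes.} Use polar coordinates $(r,\vartheta)$ around $p$, and put
$$\nu=\gamma_1\cos\vartheta+\gamma_2\sin\vartheta,\qquad \Omega=\gamma_1\gamma_2\,\partial_\vartheta+\tfrac12 .$$
The operator $\Omega$ is selfadjoint, has spectrum $\ZZ+\frac12$ and anticommutes with $\nu$. Moreover
\begin{equation}\label{polar}
D_x=\nu\Big(\partial_r+\frac1{2r}-\frac\Omega r\Big).
\end{equation}
Hence $\Sigma_p=-\nu\operatorname{sgn}\Omega$ is a selfadjoint unitary which anticommutes with $D_y$ and with $a_hQ$. For a compactly supported Lipschitz function $\phi(r)\geq0$ and smooth $w$, integration by parts in $r$ gives
\begin{align*}
\operatorname{Re}\langle D_xw,\kappa\phi\Sigma_pw\rangle
&=\int\kappa\,\frac\phi r\,\langle|\Omega|w,w\rangle+\frac12\int\kappa\,\phi'\,\langle(\operatorname{sgn}\Omega)w,w\rangle\\
&\geq\frac12\int\kappa\Big(\frac\phi r-|\phi'|\Big)|w|^2 .
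\end{align*}
Take $\phi_p=\min(1,2r_p/r)\,\eta(r/h)$. Then $\phi_p/r-|\phi_p'|$ equals $1/r$ for $r<2r_p$, vanishes for $2r_p<r<h/4$, and is at least $-Cr_p/h^2\geq-C$ elsewhere.

The supports of the $\phi_p$ are disjoint, so $M=\kappa\sum_p\phi_p\Sigma_p$ has norm at most one. Its anticommutator with $D_y+a_hQ$ is $[D_y,\kappa]\sum_p\phi_p\Sigma_p$, which is uniformly bounded. Estimating $\operatorname{Re}\langle P_hw,Mw\rangle$, we obtain for all $w\in H^1$
\begin{equation}\label{Nw}
\cN(w)^2:=\sum_p\frac1{r_p}\int_{|x-p|<2r_p}\kappa|w|^2\leq C|w|_h^2 .
\end{equation}
We also have
\begin{equation}\label{Nv}
\cN(v)\leq C\|v\|+Ch^{1/2}\|v\|_1 .
\end{equation}
Indeed, fix $y$ and subtract from $v$ its mean over the disc $|x-p|<h/2$. H\"older's inequality and the Sobolev--Poincar\'e inequality in $L^8$ give
$$\int_{|x-p|<2r_p}|v|^2\,dx\leq C\int_{|x-p|<h/2}\big(r_p^2h^{-2}|v|^2+r_p^{3/2}|\nabla_xv|^2\big)\,dx,$$
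and $r_p\leq Ch^2$.

\medskip
{\it Step 2: condition (a).} Let $\theta=\kappa\sum_p\eta(|x-p|/4r_p)$. It equals $1$ near the support of $a_hc$. Therefore
$$\langle w,Pv\rangle=\langle P_hw,(1-\theta)v\rangle+\langle\theta w,Pv\rangle+\langle w,[P,\theta]v\rangle .$$
We have $\|\theta w\|\leq Ch\,\cN(w)$, and the last term is at most $C\|w\|\|v\|+C\cN(w)\cN(v)$. Now (a) follows from (\ref{Nw}) and (\ref{Nv}).

\medskip
{\it Step 3: condition (b).} Fix $\delta>0$. We first regularize the functions $f_+-1$, $f_-$ and $\Phi$ in the variable $\zeta$. Multiply them by a wide cutoff, and convolve with a narrow approximate unit whose Fourier transform lies in $C_c^\infty$. Call the results $\tilde f_+$, $\tilde f_-$ and $\tilde\Phi$. For suitable choices,
\begin{itemize}
\item the pair $(1+\tilde f_+,\tilde f_-)$ solves (\ref{ODE}) up to errors supported in $\rho\leq1$ and bounded by $\delta(1+\zeta^2)$;
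\item $|\tilde\Phi-\Phi|\leq\delta(1+\zeta^2)$.
\end{itemize}
This is because these errors are $O(1+|\zeta|)$ and tend to zero locally uniformly. We still have $\tilde f_-=0$ near $\rho=0$, and $\tilde f_+=0$, $\tilde f_-=\tilde\Phi/\rho$ for $\rho\geq1$. By (\ref{flow}), the operators $\kappa\tilde f_\pm(\rho,Q)$ are averages of flows over a bounded time. So they have norm at most $C_\delta\min(1,1/\rho)$ on $L^2$ and on $H^1$ in the variable $y$.

With $r=|x-p|$ and $\rho=r/r_p$, define the corrector
$$\Xi_h=\kappa\sum_p\eta(r/h)\big(\tilde f_+(\rho,Q)+\nu\tilde f_-(\rho,Q)\big).$$
By (\ref{polar}), radial functions satisfy $D_xf=\nu f'$ and $D_x(\nu f)=-f'-f/r$. Also $Q\nu=-\nu Q$. The terms of size $1/r_p$ in $P_h(u+\Xi_hu)$ therefore cancel by (\ref{ODE}), up to the errors above, and we get
\begin{equation}\label{corrected}
P_h(u+\Xi_hu)=Pu+m_h\kappa\tilde\Phi(Q)u+\mathrm{I}+\mathrm{II},
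\qquad m_h=-\sum_p\frac{r_p\,\eta'(r/h)}{h\,r}.
\end{equation}

The term I comes from the errors in (\ref{ODE}). By (\ref{Nw}) and (\ref{Nv}),
$$|\langle w,\mathrm I\rangle|\leq 2\delta\,\cN(w)\,\cN((1+Q^2)u)\leq C\delta\,|w|_h\|u\|_3 .$$

The term II is $\sum_{i\leq2}\gamma_i\Xi_h\partial_iu+(P-D_x)\Xi_hu$. The function equal to $\min(1,r_p/r)$ on each disc $r<h/2$, and to zero elsewhere, tends to zero in $L^4(I^2)$. The embedding $H^1(I^2)\subset L^4(I^2)$, for functions with values in a Hilbert space, then gives
$$\|\mathrm{II}\|+\|\Xi_hu\|\leq o(1)\|u\|_2 .$$

Finally, $m_h$ is uniformly bounded, and its integral over the disc around $p$ is $2\pi r_p=h^2\beta(p)$. So $m_h\to\beta$ weakly. By Rellich's theorem, $m_h-\beta$ tends to zero in norm as a bilinear form on $H^1(I^2)$. Since $\kappa\tilde\Phi(Q)$ commutes with $\partial_1$ and $\partial_2$, the operator $(m_h-\beta)\kappa\tilde\Phi(Q)$ tends to zero from $H^1$ to $H^{-1}$. It is negligible by (\ref{weak}).

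Pairing (\ref{corrected}) with $w$, and using $\kappa\Phi(Q)=\Phi(Q)$, we find
$$|\langle P_hw,u\rangle-\langle w,(P+\beta\Phi(Q))u\rangle|\leq(C\delta+o(1))\,|w|_h\|u\|_3$$
with $C$ independent of $\delta$. This proves (b).
\end{proof}

\subsection{Changing the ambient metric}

\begin{proposition}\label{layers}
For every $P\in\sD$ and every $\beta\geq0$ in $C_c^\infty(I^2)$, we have $P\pm\beta\Phi(Q)\in\overline\sD$.
\end{proposition}

\begin{proof}
Call a positively oriented frame $\xi$ over $\overline U$ {\it good} if $P+\beta\Phi(Q)\in\overline\sD$ for all $\beta\geq0$ and all $P\in\sD$ having frame $\xi$ near $\supp\beta\times\supp c$. The frame $Y$ is good by Proposition \ref{tubes}.

Suppose that $\xi'$ is good, that $\xi'=\xi(1+N)$ with $|N|\leq\varepsilon_n$, and that $\xi'_ax_1=\xi_ax_1$ for all $a$. Here $\varepsilon_n$ is a small constant depending only on $n$. We claim that $\xi$ is good.

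Take $\beta$ and $P$ as in the definition. Choose $\chi\in C^\infty_c(U)$ with values in $[0,1]$, equal to $1$ near $\supp\beta\times\supp c$ and supported where $P$ has frame $\xi$. The operator
$$T=\sum_a\gamma_aL_{\chi(\xi'_a-\xi_a)}$$
commutes with functions of $x_1$. If $\varepsilon_n$ is small, the Lichnerowicz formula gives $\|Tw\|\leq\frac12\|Pw\|+C\|w\|$. Let $m\geq0$ and $\psi\in[0,1]$ be smooth $1$-periodic functions such that $m$ has mean $1$ and $\psi=1$ near $\supp m$. The operator $P+\psi(jx_1)T$ lies in $\sD$ and has frame $\xi'$ near $\supp(m(jx_1)\beta)\times\supp c$. Since $\xi'$ is good,
$$R_j=P+\psi(jx_1)T+m(jx_1)\beta\,\Phi(Q)\in\overline\sD .$$
The bound on $T$ gives $\|w\|_1\leq C|w|_j$. By an integration by parts in $x_1$ and Corollary \ref{easy},
$$R_j\longrightarrow P+\bar\psi\,T+\beta\Phi(Q),$$
where $\bar\psi$ is the mean of $\psi$. We can choose $m$ and $\psi$ with $\bar\psi$ arbitrarily small. The claim follows, and it also holds with $x_2$ in place of $x_1$.

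Given two close frames $\xi$ and $\xi'$, the frame
$$\xi''_a=\xi'_a+\big((\xi_a-\xi'_a)x_1\big)Y_1$$
is close to both. It agrees with $\xi$ on $x_1$ and with $\xi'$ on $x_2$. So if $\xi'$ is good, then so is $\xi$. As $\overline U$ is contractible, any positively oriented frame is joined to $Y$ by a path. Subdividing this path, we see that all frames are good. This proves the statement with the plus sign.

The trivialization used to define $Q$ was arbitrary. Changing it by a constant element of $Spin(n)$ which reverses $e_3$ replaces $Q$ by $-Q$. Since $\Phi$ is odd, this gives the minus sign.
\end{proof}

\subsection{Bisections and the approximation theorem}

Define
$$\sL=\{B\in\sB:\ P+tB\in\overline\sD\ \text{ for all }P\in\sD,\ t\in\RR\}.$$
If $B\in\sL$, then $\overline\sD+B\subset\overline\sD$ by continuity. Hence $\sL$ is a vector space. It is closed in $\sB$ for the norm of operators from $H^1$ to $H^0$.

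Let $\sW$ be the group of unitaries generated by the operators $\exp(L_\eta+J)$. Here $\eta$ is a section of $A$, $J$ is a section of $\mathfrak{spin}(A)\oplus\mathfrak u(V)$, and both have compact support in the domain of a trivialization inside $O$. Each $W\in\sW$ covers the left translation by a bisection $\sigma_W:X\to G$, with $\so\circ\sigma_W=\mathrm{id}$. It carries trivializations to trivializations and invariant vector fields to invariant vector fields. So conjugation by $W$ preserves $\sD$, and therefore $\sL$. Differentiating, we see that $\sL$ is stable under commutators with the sections $J$.

\medskip
\begin{proof}[of Theorem \ref{approxintro}]
By Proposition \ref{torsion}, it suffices to prove that $k+k^*\in\sL$ for every odd smooth kernel $k$ with compact support in $G_O$.

\medskip
{\it Step 1: a short translation.} By Proposition \ref{layers}, $\beta\Phi(Q)\in\sL$. The quotient $\tau=f_-/f_+$ satisfies $\tau'=q\zeta(1-\tau^2)-\tau/\rho$. Letting $q$ concentrate at $\rho=1$ with integral $\lambda$, we get $\beta\tanh(\lambda Q)\in\sL$ for all $\lambda>0$.

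The functions $\tanh\lambda\zeta$ span a dense subspace of $C_0((0,\infty])$. Indeed, let a finite measure annihilate them, and differentiate in $\lambda$. On the multiplicative group $(0,\infty)$, the measure then annihilates all translates of $\zeta/\cosh^2\zeta$. The Fourier transform of this function is analytic and not identically zero. So the measure vanishes on $(0,\infty)$, and then also at $\infty$.

It follows that $\beta\varphi(Q)\in\sL$ for every odd bounded continuous $\varphi$. Choose $\beta=1$ and $c=1$ near $o$, and take $\varphi(\zeta)=2\sin t\zeta$ with $t>0$ small. By (\ref{flow}),
$$B_0=\beta\gamma_3(W_0-W_0^{-1})\in\sL ,$$
where $W_0\in\sW$ is, near $o$, a translation in $x_3$ acting componentwise.

\medskip
{\it Step 2: coefficients.} Take a small neighborhood $N$ of $o$. Then $W_0$ and $W_0^{-1}$ move $N$ to sets $N'$ and $N''$, and the three closures are disjoint. Let $J$ be supported in $N$. Let $J'$ be equal to $\gamma_1\gamma_2$ on $N'$ and vanish on $N\cup N''$. Then
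$$-[J',[J,B_0]]=W_0\phi+(W_0\phi)^*,\qquad \phi=\gamma_1\gamma_2\gamma_3J .$$
A further commutator with a section $J_1$ supported in $N$ replaces $\phi$ by $\pm\phi J_1$. The Lie algebra $\mathfrak{spin}(n)\oplus\mathfrak u(V)$ generates, as a real associative algebra, the even part of $Cl_n\otimes\operatorname{End}V$. Therefore
\begin{equation}\label{wire}
W_0\phi+(W_0\phi)^*\in\sL
\end{equation}
for every smooth odd $Cl_n$-linear endomorphism $\phi$ of $S$ supported in $N$.

\medskip
{\it Step 3: moving one end.} Let $W$ be a product of generators of $\sW$ whose supports do not contain $o$. If $\phi$ is supported close enough to $o$, then $\phi W^*=\phi$. Conjugating by $W$, we see that (\ref{wire}) holds for such $\phi$ with $WW_0$ in place of $W_0$.

The isotropy group $G_o^o$ is a closed submanifold of $G_o$ of codimension at least three, so its complement is connected. The flows underlying these $W$ have open orbits on that complement, hence act transitively on it. Given $\gamma\in G_o\setminus G_o^o$, we can thus choose $W$ with $\sigma_{WW_0}(o)=\gamma$. Compose with the flows of $n$ sections which form a frame near $\ra(\gamma)$ and vanish near $o$. We obtain a family $W_t\in\sW$, for $t\in\RR^n$ near $0$, such that
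$$(t,z)\longmapsto\sigma_{W_tWW_0}(z)$$
is a chart of $G$ around $\gamma$. An odd smooth kernel $k$ supported close enough to $\gamma$ can be written in this chart as
$$k=\int W_tWW_0\,\phi_t\,dt .$$
The Riemann sums converge in norm from $H^1$ to $H^0$, so $k+k^*\in\sL$.

As $o\in O$ was arbitrary, a partition of unity gives $k+k^*\in\sL$ whenever $k$ vanishes near the set $\{\ra=\so\}$. This set has measure zero in each fiber of $G_O$. By Dini's theorem and the Schur test, every smooth kernel with compact support in $G_O$ is a norm limit of kernels vanishing near it.
\end{proof}

\section{The converse of the index theorem in K-theory}\label{Ksection}

\subsection{Realizing relative indices}

\begin{theorem}\label{relative}
Let $\sQ$ be a quotient of $C^*_r(G)$ and $O$ a saturated open set. Let $\sI\subset\sQ$ be the image of $C^*_r(G_O)$, and let $\sJ\subset\sI$ be an ideal. Suppose that $D_\bg$ is invertible in $\sQ/\sI$, and that $\alpha\in K_n(\sJ)$ has image $\ind_\sI(\bg)$ in $K_n(\sI)$.

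Then there is a geometry $\bg'$, equal to $\bg$ outside a compact subset of $O$, such that $D_{\bg'}$ is invertible in $\sQ/\sJ$ and $\ind_\sJ(\bg')=\alpha$.
\end{theorem}

\begin{proof}
Proposition \ref{perturbation} gives an odd selfadjoint $B\in\sI$ such that $D_\bg+B$ is invertible in $\sQ/\sJ$ with index $\alpha$. Lift $B$ to an odd selfadjoint element of the ideal of $\sA$ defined by $O$, and apply Theorem \ref{approxintro}. For large $j$, the geometry $\bg_j$ has the required properties.
\end{proof}

\subsection{The space of geometries with invertible Dirac operator}

Let $\bg_0\in\sM(\sQ)$. Since $\sM(\sQ)$ is open in a convex set, an element of $\pi_k(\sM(\sQ),\bg_0)$ is represented by a smooth family over $[0,1]^k$, equal to $\bg_0$ on the boundary. Join it affinely to the constant family $\bg_0$. This gives a geometry on the admissible groupoid $G\times[0,1]^{k+1}$, whose Dirac operator is invertible in $\sQ$ over the boundary of the cube. Its index, in
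$$K_n\big(C_0((0,1)^{k+1},\sQ)\big)=K_{n+k+1}(\sQ),$$
is the {\it index difference}. By convexity, any other family with the same boundary values has the same index. The index difference is homotopy invariant and additive under concatenation.

\medskip
\begin{proof}[of Theorem \ref{mainintro}]
An invertible operator has zero index. The converse is Theorem \ref{relative} with $O=X$ and $\sJ=0$.

For the second part we apply Theorem \ref{relative} to $G\times[0,1]^{k+1}$ and to the quotient $C([0,1]^{k+1},\sQ)$. Suppose that a family has zero index difference. Taking $O=X\times(0,1)^{k+1}$ and $\sJ=0$, we can modify it inside the cube so that all its values lie in $\sM(\sQ)$. This is a null-homotopy. With additivity, injectivity follows, including for $k=0$.

For surjectivity, start from the constant family and take
$$O=X\times(0,1)^k\times(0,1],\qquad \sJ=C_0((0,1)^{k+1},\sQ).$$
The ideal $\sI$ is contractible, so the theorem applies to every $\alpha\in K_{n+k+1}(\sQ)$. The resulting family equals $\bg_0$ on every face of the cube except the top one. Its top face is a family in $\sM(\sQ)$ with index difference $\alpha$.
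\end{proof}

\section{Fredholm Dirac operators on manifolds with corners}\label{cornersection}

Let $X$ be as in Theorem \ref{cornersintro}, and let $\Gamma(X)$ be its $b$-groupoid \cite{Mon,CL}. This is an amenable Hausdorff groupoid with connected fibers and with Lie algebroid ${}^bTX$. Over an open face $F^\circ$ of codimension $k$ it restricts to $F^\circ\times F^\circ\times\RR^k$. In particular it is admissible. Its $C^*$-algebra $\cK_b(X)$ acts faithfully on $L^2(X)$, so a Dirac operator is Fredholm exactly when it is invertible in $\cK_b(\partial X)$. The boundary index is the analytic index in this quotient.

Fix compatible collars of the faces, and identifications of $V$ along them. A geometry is of product type if, near each closed face $F$, the metric is $g_F+\sum(d\rho_i/\rho_i)^2$ and the connection is pulled back from $F$. Here the $\rho_i$ are the defining functions of the hypersurfaces containing $F$. Over a face of codimension $k$ the Dirac operator is then
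\begin{equation}\label{split}
D_F\,\hat\otimes\,1+1\,\hat\otimes\,D_{\RR^k}.
\end{equation}
It is invertible if and only if $D_F$ is. By Bott periodicity, in its real or complex form, the product with the index of $D_{\RR^k}$ is an isomorphism
\begin{equation}\label{Bott}
K_{j-k}(\cK)\cong K_j(\cK\otimes C^*(\RR^k)).
\end{equation}

We use one more standard fact. Let $\sJ\subset\sI$ be ideals, and let $(\bg_t)$ be a path of geometries whose Dirac operators are invertible modulo $\sI$, and modulo $\sJ$ for $t=0,1$. The path has an index difference $\iota\in K_{n+1}(\sI/\sJ)$, and
\begin{equation}\label{jump}
\ind_\sJ(\bg_1)-\ind_\sJ(\bg_0)=\pm\,\partial\iota ,
\end{equation}
with a universal sign. Indeed, both sides are images of the index of the path in the $K$-theory of $\{f\in C([0,1],\sI):f(0),f(1)\in\sJ\}$, and their equality is the mapping cone description of $\partial$.

\medskip
\begin{proof}[of Theorem \ref{cornersintro}]
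Clearly 3 implies 2, and 2 implies 1. Assume 1. For $k\geq1$ let $X_k$ be the union of the faces of codimension at least $k$, and let $\sI_k\subset\cK_b(\partial X)$ be the ideal of $\partial X\setminus X_k$. Then $\sI_1=0$ and
$$\sI_{k+1}/\sI_k=\bigoplus_{\operatorname{codim}F=k}\cK\otimes C^*(\RR^k).$$
We prove by descending induction on $k$ that there is a geometry $\bg$ of product type whose Dirac operator is invertible over $X_k$ and satisfies $\ind_{\sI_k}(\bg)=0$. For large $k$ this is assumption 1.

Suppose that $\bg$ has these properties for $k+1$. For each closed face $F$ of codimension $k$, the operator $D_F$ is Fredholm. Its index is zero, by (\ref{split}), (\ref{Bott}) and the vanishing of $\ind_{\sI_{k+1}}(\bg)$. Apply Theorem \ref{relative} to $\Gamma(F)$, with $O=F^\circ$ and $\sJ=0$. It makes $D_F$ invertible by a change of geometry with compact support in $F^\circ$. We extend this change to $X$ by affine interpolation, using a product of cutoffs in the variables $\rho_i$, each equal to $1$ near $0$. The new geometry $\bg'$ is of product type and agrees with $\bg$ near $X_{k+1}$. Its Dirac operator is invertible over $X_k$.

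The class $\ind_{\sI_k}(\bg')$ has image $\ind_{\sI_{k+1}}(\bg)=0$. So it lies in the range of
$$\partial:K_{n+1}(\sI_{k+1}/\sI_k)\longrightarrow K_n(\sI_k).$$
Now apply Theorem \ref{relative} to $\Gamma(F)\times[0,1]$ with $O=F^\circ\times(0,1]$, as in the proof of surjectivity above. We can change the geometry in $F^\circ$ once more, so that $D_F$ is again invertible and the index difference is any prescribed element of $K_{n-k+1}(\cK)$. By (\ref{Bott}), every element of $K_{n+1}(\sI_{k+1}/\sI_k)$ is obtained in this way. By (\ref{jump}), a suitable choice cancels $\ind_{\sI_k}(\bg')$. This completes the induction.

For $k=1$ we have a geometry of product type with Fredholm Dirac operator. Change it once more inside a single boundary hypersurface $F$. By (\ref{jump}), the Fredholm index can be changed by any element of the range of
$$\partial:K_{n+1}(\cK\otimes C^*(\RR))\longrightarrow K_n(\cK).$$
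This map is onto. Indeed, the algebra of $X^\circ\cup F^\circ$ is Morita equivalent to $C_0([0,\infty))\rtimes\RR$, whose $K$-theory vanishes by the Connes--Thom isomorphism. This proves 3.
\end{proof}

Condition 1 can often be read off from the faces. In the complex case, for $n$ even and corners of codimension at most three, $K_n(\cK_b(\partial X))$ is the even conormal homology of $X$ \cite{CL}. When this homology vanishes, Theorem \ref{cornersintro} applies to every twisting bundle $V$.

\appendix
\section{Perturbations with prescribed index}

\begin{proposition}\label{perturbation}
Under the hypotheses of Theorem \ref{relative}, there is an odd selfadjoint $B\in\sI$ such that $D_\bg+B$ is invertible in $\sQ/\sJ$ and has index $\alpha$.
\end{proposition}

\begin{proof}
Let $\cE$ be the Hilbert module of spinors over $\sQ\hat\otimes Cl_n$. Let $D$ be the operator induced on it by $D_\bg$. For small $\delta>0$ put
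$$\Lambda=\max(|D|,\delta)^{1/2},\qquad F=D\Lambda^{-2},$$
so that $F^2-1\in\sI$. Let $\hat\cE=\cE\oplus\cE^{op}$, where the second summand has the opposite grading. We denote by $\epsilon$ the flip of $\hat\cE$, or of any sum of copies of it.

\medskip
{\it Step 1: the stable statement.} We use van Daele's description of graded $K$-theory by stable homotopy classes of odd selfadjoint unitaries, together with its exact sequence \cite{vD}. The algebra $\mathcal M$ of adjointable operators on $\cE\oplus\hat\cE^\infty\cong\hat\cE^\infty$ has zero $K$-theory. Let $\cK_\sJ\subset\cK_\sI$ be its ideals of compact operators with entries in $\sJ$ and in $\sI$. The index identifies the van Daele groups of $\mathcal M/\cK_\sJ$ and $\mathcal M/\cK_\sI$ with $K_n(\sJ)$ and $K_n(\sI)$.

Represent $\alpha$ by an odd selfadjoint $F'$ with $F'^2-1\in\cK_\sJ$. After adding copies of $\epsilon$, the operators $F'$ and $F\oplus\epsilon$ define homotopic odd selfadjoint unitaries modulo $\cK_\sI$. These are conjugate by an even unitary in the identity component, and such a unitary lifts. So we may assume that $F'=F\oplus\epsilon+k$ with $k\in\cK_\sI$. Truncate $k$ to a finite matrix and normalize again by functional calculus. We obtain an integer $N$ and an odd selfadjoint $k\in\cK_\sI$ on $\cE\oplus\hat\cE^N$ such that, with $\tilde F=F\oplus\epsilon$,
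$$(\tilde F+k)^2-1\in\cK_\sJ,\qquad \ind_\sJ(\tilde F+k)=\alpha .$$

\medskip
{\it Step 2: absorbing $\hat\cE^N$ in high frequencies.} Choose finitely many functions $\chi_i$ and $\varphi_i$ on $X$, with $\sum\chi_i^2=1$ and $d\varphi_i\neq0$ on $\supp\chi_i$. Let $\sigma_i$ be Clifford multiplication by $d\varphi_i/|d\varphi_i|$. Let $\lambda_{il}$, for $1\leq l\leq N$, be pairwise distinct positive powers of a large number $\lambda$. Define uniformly bounded even operators $\Theta:\hat\cE^N\to\cE$ by
$$\Theta\big((u_l,u'_l)_l\big)=\sqrt2\sum_{i,l}\chi_i\big(\cos(\lambda_{il}\varphi_i)\,u_l-\sin(\lambda_{il}\varphi_i)\,\sigma_iu'_l\big).$$
For compact operators $k_1,k_2$ we have, in norm as $\lambda\to\infty$,
\begin{equation}\label{asymptotic}
k_1\Theta k_2\to0,\qquad k_1(\Theta^*\Theta-1)k_2\to0,\qquad (F\Theta-\Theta\epsilon)k_2\to0 .
\end{equation}
It suffices to check this for smooth kernels. The first two limits follow by integration by parts. The third expresses that $F$ acts on the oscillations $e^{\pm i\lambda_{il}\varphi_i}$, to leading order, through its principal symbol $\pm i\sigma_i$.

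For $t\in[0,\pi/2]$ put
$$T_t=\begin{pmatrix}1&(\sin t)\,\Theta\\0&\cos t\end{pmatrix},\qquad F_t=\tilde F+T_tkT_t^* .$$
By (\ref{asymptotic}), $k(T_t^*T_t-1)k\to0$ and $[\tilde F,T_t]k\to0$, uniformly in $t$. Also $T_t(\tilde F^2-1)T_t^*=\tilde F^2-1$. Hence
$$F_t^2-1=T_t\big((\tilde F+k)^2-1\big)T_t^*+o(1).$$
For large $\lambda$, the path $F_t$ is therefore invertible modulo $\cK_\sJ$. It joins $\tilde F+k$ to an operator $(F+k')\oplus\epsilon$ with $k'\in\sI$. So $F+k'$ is invertible modulo $\sJ$ and has index $\alpha$.

\medskip
{\it Step 3: return to $D$.} These properties persist when $k'$ is replaced by $f(D)k'f(D)$, for a sufficiently wide even cutoff $f\in C_c(\RR)$. Then $B=\Lambda k'\Lambda$ is an odd selfadjoint element of $\sI$, and $D+B=\Lambda(F+k')\Lambda$. The operators $\Lambda^t(F+k')\Lambda^t$, for $t\in[0,1]$, are uniformly invertible modulo $\sJ$ and define a homotopy of Kasparov modules over $\sJ$. Hence $D+B$ is invertible in $\sQ/\sJ$ and has index $\alpha$.
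\end{proof}

\end{document}
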